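# The exact rate–memory trade-off for two correlated files and two or three receivers

Claude

*Autonomous unpublished manuscript*

## Abstract

Hassanzadeh, Tulino, Llorca and Erkip approximated the peak rate–memory trade-off for caching two arbitrarily correlated files to within half a conditional entropy. We determine it exactly, for every joint distribution and every cache size, when there are two or three receivers. The answer depends only on the entropies of the source. It shows that their Gray–Wyner scheme can be strictly suboptimal.

For more receivers, we enlarge the range where the trade-off is known and reduce the gap to one ninth of the conditional entropy. We also prove that no formula in the entropies exists for four receivers. For two receivers, we determine the average rate whenever the two files have equal entropy. For three files and two receivers, we reduce the constant in the gap from 1/2 to 1/6, which is optimal for bounds that depend only on entropies.

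## 1. The problem and previous results

We use the model of [1]. A library consists of $n$ i.i.d. copies of a tuple $(X_1,\dots,X_N)$ with finite alphabets. Each of $K\ge2$ receivers stores a function $Z_k$ of the library, of at most $nM$ bits. Each receiver then requests one file. For the demand vector $d$, the server broadcasts a function $W_d$ of the library, of expected length at most $nR_d$. Every receiver must recover its file with error probability tending to zero.

Let $R_K^*(M)$ be the optimal peak rate $\max_dR_d$. Let $\bar R_K^*(M)$ be the optimal average of $R_d$ over uniform demands. Both are defined through the closure of the achievable set, and both are convex and nonincreasing.

Throughout, $J=H(X_1,\dots,X_N)$, $0\le M\le J$, and
$$s=J-M.$$
When $N=2$, we call the files $X,Y$ and order them so that
$$a=H(X|Y)\ \ge\ b=H(Y|X),\qquad c=I(X;Y),\qquad J=a+b+c.$$
We assume $b>0$; otherwise $Y$ is a function of $X$.

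**Arbitrary sources.** To my knowledge, the best previous optimality results are those of [1]. They come from a two-step scheme: Gray–Wyner coding, followed by caching the descriptions as if they were independent. Put
$$\mu=\max_{X-U-Y}\min\{H(X|U),H(Y|U)\}\le b .$$

* For two files, $R_K^*$ is determined for $M\le\mu/K$ and for $s\le2\mu/K$. Elsewhere it is known to within $b/2-\mu/K$ [1, Theorem 9].
* For two files, $\bar R_K^*$ is determined for $s\le 2\mu/K$, with an additive gap elsewhere [1, Theorem 10].
* For $K=2$, both gaps vanish if the files are conditionally independent given a common component [1, Corollary 4]. The general case is left open [1, Remark 6].
* For three files and $K=2$, put $D=J-\max_iH(X_i)$ and $\rho=\min_iH(X_i|X_j,X_k)$, where $\{i,j,k\}=\{1,2,3\}$. The peak rate is known to within $D/2-\tilde\rho$, to within half of that for larger caches, and exactly for $s\le3\tilde\rho/2$. Here $\tilde\rho\le\rho$ is a Gray–Wyner parameter [1, Theorem 13].

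General bounds involving auxiliary variables appear in [6]. Libraries built from independent shared blocks are studied in [7] under uncoded placement.

**Two independent unit-size files.** The peak trade-off is known for $K=2$ [2] and $K=3$ [4]. For larger $K$, it is known for $M\le1/K$ [3] and for $M\ge2-4/K$ [4]. For $K=4$, the pair $(M,R)=(2/3,1)$ is achievable [5].

## 2. New results

Theorems 1–4 concern two files.

**Theorem 1.** For every source, every $M$, and $K\in\{2,3\}$,
$$\boxed{R_K^*(M)=\max\Big\{J-2M,\ \ J-\frac bK-M,\ \ \frac{J-M}2\Big\}.}$$

**Corollary.** Let $K=2$ and $H(X)=H(Y)$, and suppose Wyner's common information exceeds $I(X;Y)$. Then the two-step schemes of [1] have strictly suboptimal peak rate for all $M\in[b/2,H(X)]$.

The corollary applies to every doubly symmetric binary source with crossover probability in $(0,1/2)$ [11]. For crossover probability $0.2$, the example in [1], the optimum on this interval is about $1.361-M$. Theorem 9 of [1] guarantees about $1.47-M$.

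**Theorem 2.** Let $K\ge4$. For every source, the following hold.

(a) $R_K^*(M)=J-2M$ for $M\le b/K$.

(b) If $s\le\frac{(4K-6)b}{K(K-1)}$, or if $a=b$ and $s\le \frac{4b}K$, then
$$R_K^*(M)=\max\Big\{\frac s2,\ \ \frac{(K-1)s}{2(K-2)}-\frac b{K(K-2)},\ \ \frac{(K+1)s}{2(K-1)}-\frac{a+b}{K(K-1)}\Big\}.$$

(c) For every $M$, we have $L(M)\le R_K^*(M)\le L(M)+b/9$, where
$$L(M)=\max\Big\{J-2M,\ \ J-\frac b6-\frac{4M}3,\ \ s-\frac b3,\ \ \frac{3s}4-\frac b8,\ \ \frac s2\Big\}.$$

The previous gap $b/2-\mu/K$ is at least $b/4$ for every source when $K\ge4$.

**Theorem 3.** For every $K\ge 2$, we have $\bar R_K^*(M)=s/2$ when $s\le2b/K$. For $K=2$, let
$$\bar L(M)=\max\Big\{s-\frac{a+b}4,\ \ \frac{3s-b}4,\ \ \frac s2\Big\}$$
be the lower bound of [1]. Then $\bar R_2^*(M)=\bar L(M)$ whenever
$$M\le H(Y)-\frac{c(a-b)}{2a}\qquad\text{or}\qquad M\ge\frac{H(X)+H(Y)}2 .$$
In particular, equality holds for all $M$ if $H(X)=H(Y)$. In the remaining interval, $\bar R_2^*-\bar L\le(a-b)/8$, and the difference is positive for some source and some $M$.

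**Theorem 4.** There are two sources with the same $H(X)$, $H(Y)$ and $H(X,Y)$ but different functions $R_4^*$.

**Theorem 5.** For three arbitrarily correlated files and two receivers, put
$$L_3(M)=\max\Big\{J-\rho-2M,\ \ s-\frac D2,\ \ \frac s2-\frac\rho4,\ \ \frac s3\Big\}.$$
Then
$$L_3(M)\le R_2^*(M)\le L_3(M)+D/6 .$$
The lower bound is attained at $M=D/2$ and for $s\le\rho$. The constant $1/6$ is optimal: there are two sources with identical joint entropies whose optimal rates differ by $D/6$ at the same $M$.

The main idea is to avoid extracting a common description. On each part of the block, one whole file serves as side information for another, and the roles alternate between parts. Using cached content as a compression reference already appears in [9]. Here the references are arranged so that the resulting rates meet the converse.

## 3. Conventions

Lengths and entropies of block variables are divided by $n$. In constructions we suppress rounding and arbitrarily small additions to the rates.

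We divide the $n$ positions into finitely many *segments* of fixed relative lengths. A block variable is *letterwise* if, on each segment, it applies one fixed function to every source letter. We use two standard facts.

* **Hashing [10].** Give each value of a letterwise variable $V$ an independent string of fair bits, called its hash. If $S$ is letterwise, then $S$ and any prescribed portion of the hash of length $H(V|S)$ determine $V$ with high probability. Anyone who knows $V$ can compute its hash.
* **Erasure coding.** Suppose each of several receivers knows a bit string except for a prescribed portion of length at most $\ell$. Then random parity checks of total length $\ell$ let all of them recover it with high probability.

Each construction uses these facts finitely many times, so a good deterministic choice of hashes and checks exists.

In converses, we take a sequence of codes and pass to a subsequence along which all relevant normalized entropies converge. We write $H$ and $I$ for the limits. Then $H(Z_k)\le M$ and $H(W_d)\le R_d$. By Fano's inequality, each decoding requirement makes the corresponding conditional entropy zero.

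Two cut-set bounds hold for two files:
$$R\ge J-2M,\qquad R\ge s/2. \tag{1}$$
For the first, two caches and one broadcast determine both files. The second follows from $H(X|Z_1)+H(Y|Z_1)\ge s$. It also holds for the average rate, because receiver 1 requests each file with probability $1/2$.

## 4. Two codes

The first code extends the coded placement of [2, 3] to correlated files.

**Lemma 1.** For every $K\ge2$, the pair $(M,R)=(b/K,\ J-2b/K)$ is achievable.

*Proof.* Use $K$ equal segments. Let $Z_k$ be a hash of length $b/K$ of the pair $(X,Y)$ on segment $k$.

If all receivers request the same file, send it. This costs at most $J-b\le J-2b/K$. Otherwise the receivers form two nonempty groups according to their requests. On segment $k$, transmit as follows.

* If receiver $k$ requests $Y$, send $X$.
* If receiver $k$ requests $X$, send $Y$ and a further $(a-b)/K$ of the hash of the pair.

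Either case costs $(a+c)/K$. In either case, anyone who knows $Z_k$ can now decode both files on segment $k$.

Every receiver has already received its file on the segments of the other group. It remains to give it the caches of its own group. Choose a leader in each group, and send the XOR of every other member's cache with the leader's cache. This costs $(K-2)b/K$. The total is
$$a+c+(K-2)b/K=J-2b/K.\qquad\blacksquare$$

The second code applies the two-layer delivery of Sahraei, Quinton and Gastpar [8] to hashes. Its placement guarantees that a receiver lacking one file on a segment holds the other file there.

**Lemma 2.** Let $(S,T)$ be a random pair of disjoint sets of receivers whose law is invariant under permutations of the receivers. Put
$$x=a\Pr(1\in S),\quad x'=a\Pr(1,2\in S),\quad y=b\Pr(1\in T),\quad y'=b\Pr(1,2\in T).$$
Then the following pair is achievable with fixed-length messages:
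$$M=J-x-y,\qquad R=\max\{x+y',\ y+x'\}.$$

*Proof.* Make one segment for each value of $(S,T)$, with length equal to its probability. On that segment, receivers in $S$ store only $Y$, receivers in $T$ store only $X$, and all others store both. Each cache has size $J-x-y$.

On each segment, form a hash of $X$ with $a$ bits per position and a hash of $Y$ with $b$ bits per position. Receivers outside $S$ can compute the $X$-hash. Receivers in $S$ can decode $X$ once they learn that hash. The analogous statements hold for $Y$ and $T$.

Let $G$ be the set of receivers requesting $X$. For each set $E$ disjoint from $G$, let $A_E$ be the concatenation of the $X$-hashes on the segments with $S\setminus G=E$. By symmetry, every $k\in G$ lacks the same amount of $A_E$, namely
$$\ell_E=a\Pr(k\in S,\ S\setminus G=E).$$
Take parity checks $A_E^*$ of $A_E$ of length $\ell_E$, and concatenate them into $A^*$. If $G$ is empty, let $A^*$ be empty.

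The string $A^*$ has length at most $x$ and lets every receiver in $G$ recover $X$. A receiver $j\notin G$ can compute $A_E^*$ whenever $j\notin E$. It therefore lacks at most $\sum_{E\ni j}\ell_E=x'$ of $A^*$.

Construct $B^*$ in the same way for the receivers requesting $Y$. Of the string $(A^*,B^*)$, a receiver in $G$ lacks at most $x+y'$, and any other receiver lacks at most $y+x'$. One more erasure code delivers this string to everyone. ∎

Take $|T|=1$. Take $|S|=1$ with probability $b/a$, and $S=\emptyset$ otherwise. Given the sizes, choose the disjoint sets uniformly. Then $x=y=b/K$ and $x'=y'=0$. Hence, for every $K\ge2$,
$$(M,R)=(J-2b/K,\ b/K)\quad\text{is achievable.} \tag{2}$$

## 5. The peak rate for two files

### 5.1 A converse

The next lemma extends Tian's inequality for independent equal files [4]. Its hypotheses allow caches and broadcasts to exchange roles.

**Lemma 3.** Let $k\ge2$ and $C=\binom k2$. Let $P_1,\dots,P_k,Q_1,\dots,Q_k$ be functions of the library, with $H(P_i)\le m$ and $H(Q_j)\le r$. Suppose that $(P_i,Q_j)$ determines $Y$ when $i=j$ and determines $X$ when $i\ne j$. Let $x$ and $v$ be the averages of
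$$x_i=H(X|P_i),\qquad v_i=H(Y|X,P_i).$$
Then $x\le r$, $v\le r$, $x+v\ge J-m$, and
$$C(r-x)\ge kv-b. \tag{3}$$

*Proof.* The decoding assumptions give $x_i\le r$ and $v_i\le H(Y|P_i)\le r$. Also $x_i+v_i=H(X,Y|P_i)\ge J-m$.

For $j\ne i$,
$$r\ge H(Q_j|P_i)=x_i+H(Q_j|X,P_i).$$
Since the $Q_j$ are functions of the library,
$$\begin{aligned}
b&\ge H(Q_1,\dots,Q_k|X)\ \ge\ \sum_iH(Q_i|X,P_i,Q_1,\dots,Q_{i-1})\\
&\ge\sum_i\Big[H(Q_i|X,P_i)-\sum_{j<i}H(Q_j|X,P_i)\Big]\\
&\ge\sum_i\big[v_i-(i-1)(r-x_i)\big].
\end{aligned}$$
The reverse ordering gives the same inequality with $k-i$ in place of $i-1$. Averaging the two proves (3). ∎

For $k=2$, add $r\ge x$ to (3). For $k\ge3$, add $(C-k)r\ge(C-k)v$. Using $x+v\ge J-m$, we obtain
$$2r\ge2(J-m)-b\qquad(k=2), \tag{4}$$
$$(2C-k)\,r\ge C(J-m)-b\qquad(k\ge3). \tag{5}$$

For any $k\le K$, we may take $P_i=Z_i$ and let $Q_j$ be the broadcast when receiver $j$ alone requests $Y$. Thus (4) and (5) hold with $(m,r)=(M,R)$. Exchanging the two families shows that they also hold with $(m,r)=(R,M)$.

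Lemma 3 did not use $a\ge b$, so we may also exchange the files. With $P_i=Z_i$, this gives $C(R-y)\ge ku-a$, where $y$ and $u$ are the averages of $H(Y|Z_i)$ and $H(X|Y,Z_i)$. Each of $x+y$, $x+v$ and $y+u$ is at least $s$. Adding this inequality to (3) gives, for $k\ge3$,
$$\begin{aligned}2CR&\ge(C-k)(x+y)+k(x+v)+k(y+u)-a-b\\&\ge(C+k)s-a-b.\end{aligned} \tag{6}$$

### 5.2 Proof of Theorem 1 and the corollary

Inequality (4) for $K=2$, and (5) with $k=3$ for $K=3$, give $R\ge J-b/K-M$. Together with (1), this is the claimed lower bound. Its vertices are
$$(0,J),\qquad(b/K,\ J-2b/K),\qquad(J-2b/K,\ b/K),\qquad(J,0).$$
The outer two are achieved by sending or storing the whole library. The inner two are Lemma 1 and (2). Convexity completes the proof. ∎

For the corollary, [1, Theorem 2] shows that a two-step scheme with Gray–Wyner rates $(r_0,r_1,r_2)$ satisfies
$$2(M+R)\ge(r_0+r_1+r_2)+\big(r_0+\max\{r_1,r_2\}\big).$$
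Every Gray–Wyner triple satisfies $r_0+r_1+r_2\ge J$ and $r_0+r_i\ge H(X)=H(Y)$. On the stated interval, the optimum has $2(M+R)=J+H(X)$.

The Gray–Wyner region is closed, so matching the optimum would require a triple with equality in all three constraints. That triple has $r_0=I(X;Y)$. But the least $r_0$ among triples of sum $J$ is Wyner's common information [11], which is larger by assumption. ∎

### 5.3 Proof of Theorem 2

**(a)** This follows from Lemma 1, convexity and (1).

**(b)** The three lower bounds are (1), (5) and (6) with $k=K$. Put $C=\binom K2$, so that $C>K$.

Given $x\in[0,2a/K]$ and $y\in[0,2b/K]$, choose $|S|$ and $|T|$ with means $Kx/a$ and $Ky/b$. Let each size be supported on two consecutive integers in $\{0,1,2\}$. Given the sizes, choose disjoint sets uniformly, which is possible because $K\ge4$. Lemma 2 applies with
$$x'=(Kx-a)^+/C,\qquad y'=(Ky-b)^+/C.$$

The function $f_t(z)=z-(Kz-t)^+/C$ is continuous and strictly increasing in $z$. For each $y\in[0,2b/K]$, choose $x$ so that $f_a(x)=f_b(y)$. Since $f_b(z)\le f_a(z)\le z$, we have $f_b(y)\le x\le y$, so $x$ is admissible. The code has
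$$s=x+y,\qquad R=x+y'=y+x'.$$
Also $x'\le y'$, which leaves three cases.

* If $x'=y'=0$, then $R=s/2$.
* If $x'=0<y'$, then $R=y$ and $C(y-x)=Ky-b$. Hence $(2C-K)R=Cs-b$.
* If $x',y'>0$, then $2CR=(C+K)s-a-b$.

In each case the code meets one of the lower bounds. As $y$ increases from $0$ to $2b/K$, the value of $s$ increases continuously from $0$ to at least
$$\frac{4b}K-\frac bC=\frac{(4K-6)b}{K(K-1)}.$$
If $a=b$, then $x=y$ and $s$ reaches $4b/K$.

**(c)** The lower bound consists of (1), inequality (5) with $k=3$, and both orientations of (5) with $k=4$.

For the upper bound, let $0\le q\le1/2$. Independently put each receiver in $S$ with probability $qb/a$, in $T$ with probability $q$, and otherwise in neither. Then $x=y=qb$ and $x'\le y'=q^2b$. For every number of receivers, Lemma 2 therefore achieves
$$(M,R)=\big(J-2qb,\ \ q(1+q)b\big). \tag{7}$$

The transposed pair is also achievable:
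$$(M,R)=\big(q(1+q)b,\ \ J-2qb\big). \tag{8}$$
To see this, use (7) in an auxiliary system with $2^K$ receivers, indexed by the demand vectors $d$ of the real system. Let real receiver $k$ store the auxiliary broadcast for the demand in which each auxiliary receiver $d$ requests $d_k$. For the real demand $d$, broadcast the cache of auxiliary receiver $d$. Real receiver $k$ can then run that auxiliary receiver's decoder and obtain file $d_k$.

The endpoints $(0,J)$ and $(J,0)$ of $L$ are achievable. The table covers its other vertices.

| Vertex of $L$ | Code | Excess rate |
|---|---|---|
| $(b/4,\ J-b/2)$ | (8), $q=1/5$, using memory $6b/25$ | $b/10$ |
| $(b/2,\ J-5b/6)$ | (8), $q=13/36$, using memory $637b/1296$ | $b/9$ |
| $(J-5b/6,\ b/2)$ | (7), $q=5/12$ | $13b/144$ |
| $(J-b/2,\ b/4)$ | (7), $q=1/4$ | $b/16$ |

Every excess is at most $b/9$. Since $R_K^*$ is convex and $L$ is affine between consecutive vertices, the bound holds for all $M$. ∎

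## 6. The average rate: proof of Theorem 3

The first assertion follows from (1), (2) and convexity. Now let $K=2$.

**Lower bound.** We rederive the bound of [1], because we need its equality conditions. Let $x,y,v$ be the averages over the two receivers of $H(X|Z_k)$, $H(Y|Z_k)$ and $H(Y|X,Z_k)$. Let $r=(R_{XY}+R_{YX})/2$. Then
$$4\bar R\ge x+y+2r,\qquad x+y\ge s,\qquad r\ge x. \tag{9}$$
By submodularity,
$$R_{XY}\ge H(X|Z_1)+H(Y|X,Z_1,Z_2)\ge H(X|Z_1)+2v-b.$$
Average this with the corresponding bound on $R_{YX}$, and use $x+v\ge s$. The same argument applies with the files exchanged. We get
$$r\ge2s-b-x,\qquad r\ge2s-a-y. \tag{10}$$
The two bounds in (10) give $4\bar R\ge4s-a-b$. The first, together with (9), gives $4\bar R\ge3s-b$. With (1), this proves $\bar R\ge\bar L$.

**Achievability.** Let $0\le\theta\le(a-b)/(2a)$ and $\phi=1/2-\theta$, so that $\phi a\ge b/2$. Use four segments.

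| Segment | Length | Receiver 1 stores | Receiver 2 stores |
|---|---|---|---|
| 1 | $\phi$ | $X$ | $Y$ |
| 2 | $\phi$ | $Y$ | $X$ |
| 3 | $\theta$ | $Y$ | nothing |
| 4 | $\theta$ | nothing | $Y$ |

For both receivers,
$$x=H(X|Z_k)=\frac a2+\theta(a+c),\qquad y=H(Y|Z_k)=\frac b2+\theta c,\qquad s=x+\frac b2.$$
Hashing serves the demands $(X,X)$ and $(Y,Y)$ at rates $x$ and $y$.

For the demand $(X,Y)$, let $V$ consist of both files on segment 2, $Y$ on segment 3, and $X$ on segment 4. Then
$$H(V|Z_1)=\phi a+\theta(a+c)\ \ge\ \frac b2+\theta(a+c)=H(V|Z_2).$$
Send a hash of $V$ of length $H(V|Z_1)$, so that both receivers decode $V$. Receiver 2 now has all of $Y$. Receiver 1 lacks only $X$ on segment 3, which costs a further $\theta a$. The total rate is $x$. The demand $(Y,X)$ is symmetric. Hence
$$\bar R=\frac{3x+y}4=s-\frac b2-\frac{a-b}8-\frac{\theta a}4 .$$

At $\theta=(a-b)/(2a)$, we get $M=H(Y)-c(a-b)/(2a)$ and $\bar R=s-(a+b)/4$. Sending the requested files achieves the same line at $M=0$. This proves the first range.

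At $\theta=0$, we get $M=(H(X)+H(Y))/2$ and $\bar R=(3s-b)/4$. The point (2), with $s=b$, lies on this line and on $\bar R=s/2$. This proves the second range.

The point with $\theta=0$ exceeds the line $s-(a+b)/4$ by $(a-b)/8$. Convexity gives the stated gap between the two ranges.

**A source for which the bound is not tight.** Here and in Section 7 we use the following fact.

> **Compactness.** Let $f$ be a continuous function of the laws $p$ on the support of $(X,Y)$, with $f(p)\le0$ whenever $I_p(X;Y)=0$. For every $\delta>0$, there is $\Lambda$ such that $f(p)\le\delta+\Lambda I_p(X;Y)$ for all $p$.

Indeed, $f$ is bounded, and $I_p(X;Y)$ is bounded away from zero on the compact set $\{f\ge\delta\}$.

Let $X$ be a uniform edge of the complete graph on four vertices, and let $Y$ be a uniform endpoint of $X$. Then $a=\log_23$ and $b=1$. A product law on incident pairs makes $X$ or $Y$ constant, so it satisfies
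$$H_p(X)/a+H_p(Y)/b\le1. \tag{11}$$

Take $M=H(Y)$, so that $s=a$ and $\bar L=(3a-b)/4$. By (9) and (10), attaining this value forces $x=a-b/2$ and $y=b/2$.

Choose a receiver $k$ and a position $t$ uniformly, and put $U=(k,t,Z_k,X^{t-1},Y^{t-1})$. By the chain rule, up to $o(1)$ terms,
$$H(X_t,Y_t|U)\ge a,\qquad H(X_t|U)\le x,\qquad H(Y_t|U)\le y.$$
Since $x+y=a$, all three are asymptotic equalities, and $I(X_t;Y_t|U)\to0$. Apply compactness and (11) to the conditional laws given $U$, and average. This yields $x/a+y/b\le1$. But $x/a+y/b=3/2-b/(2a)>1$, a contradiction. ∎

## 7. Four receivers: proof of Theorem 4

Let $(X,Y)$ be a uniform incident point–line pair in the projective plane over the field with $2^{30}$ elements. Then $a=b=\log_2(2^{30}+1)>30$. This is a classical example of mutual information that cannot be extracted [13]. Dependence on more than entropies was shown for a different broadcast problem in [14].

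The second source is $((A,V),(B,V))$, where $A,B,V$ are independent with entropies $b,b,c$. It has the same entropies as the first. Apply the $(2/3,1)$ code of [5] to $A,B$, and broadcast $V$. This achieves
$$(M,R)=(2b/3,\ J-b).$$
We show that the point–line source cannot achieve this pair. Suppose that it can, and note that $R=H(X)=H(Y)$.

Write $g(\cdot)=H(\cdot\,|X)$. Call a demand *balanced* if two receivers request each file. There are six balanced demands.

**Step 1: balanced broadcasts make the files conditionally independent.**

Apply Lemma 3 with $k=4$ and $Q_j=Z_j$, taking $P_j$ to be the broadcast when receiver $j$ alone requests $Y$. It gives $x+v\ge b$ and $6(2b/3-x)\ge4v-b$. Hence $v\ge b/2$. Since $g(Z_j)\ge H(Y|X,P_j)$, the average of $g(Z_j)$ is at least $b/2$.

For a balanced demand $d$, put $\eta_d=R-H(W_d)\ge0$. If receiver $i$ requests $X$ in $d$, then
$$g(Z_i,W_d)=H(Z_i,W_d)-H(X)\le2b/3-\eta_d. \tag{12}$$
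Let $i,j$ be the two receivers requesting $X$ in $d$. Choose a balanced demand $e$ in which $i$ requests $Y$ and $j$ requests $X$. By (12) and two applications of submodularity,
$$\begin{aligned}
2b-2\eta_d&\ge g(Z_i,W_d)+g(Z_j,W_d)+g(Z_j,W_e)\\
&\ge g(W_d)+g(Z_j)+g(Z_i,Z_j,W_d,W_e)\\
&=g(W_d)+g(Z_j)+b.
\end{aligned}$$
Average over $d$ and both choices of $j$. If $\eta$ is the average of $\eta_d$, then the average of $H(W_d|X)$ is at most $b/2-2\eta$. Exchanging the files gives the same bound for $H(W_d|Y)$.

Now
$$I(X;Y|W_d)=H(W_d|X)+H(W_d|Y)-b+\eta_d.$$
These nonnegative quantities have average at most $-3\eta$. Therefore
$$I(X;Y|W_d)=0\quad\text{for every balanced }d. \tag{13}$$

**Step 2: balanced broadcasts are far apart.**

For distinct balanced demands $d,e$, some receiver $i$ requests $X$ in $d$ and $Y$ in $e$. By (12),
$$g(W_e|W_d)\ge g(W_e|W_d,Z_i)=b-g(W_d,Z_i)\ge b/3. \tag{14}$$

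**Step 3: each balanced broadcast is equivalent to selecting one letter at each position.**

In this step entropies are not normalized. We use Dueck's wringing argument [12]. Fix a balanced $d$. By (13), there are positive $\epsilon_n\to0$ with $I(X^n;Y^n|W_d)\le\epsilon_n^2n$.

Start with $F=W_d$. As long as some position $t$ has $I(X_t;Y_t|F)>\epsilon_n$, append $(X_t,Y_t)$ to $F$. The inequality
$$I(X^n;Y^n|F)\ge I(X_t;Y_t|F)+I(X^n;Y^n|F,X_t,Y_t)$$
shows that the process stops after at most $\epsilon_nn$ steps. At that point $H(F|W_d)=o(n)$, and $I(X_t;Y_t|F)\le\epsilon_n$ for all $t$.

For each value of $F$, mark position $t$ with whichever of $X,Y$ has the smaller entropy at that position given this value. Break ties in favour of $X$. Let $V_d$ consist of all the marks and the marked letters.

Two points share only one line, so every product law on incident pairs has $\min\{H_p(X),H_p(Y)\}=0$. By compactness, for every $\delta>0$ there is $\Lambda$ with
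$$H(V_d|F)\le n(\delta+\Lambda\epsilon_n).$$
Hence $H(V_d|W_d)=o(n)$.

Given $V_d$, each pair $(X_t,Y_t)$ has at most $2^b$ possible values. Thus $H(V_d)\ge n(J-b)\ge H(W_d)-o(n)$. It follows that $H(W_d|V_d)=o(n)$ as well.

**Step 4: counting.**

Return to normalized entropies. By Step 3, we may replace $W_d,W_e$ with $V_d,V_e$ in (14).

Let $p_{de}$ be the limiting expected fraction of positions marked $X$ for $d$ and $Y$ for $e$. Given $X^n$ and $V_d$, we can describe $V_e$ by its marks and by the $Y$-letters at those positions. Therefore
$$b/3\le g(V_e|V_d)\le1+b\,p_{de}.$$
If $j$ of the six demands mark a position with $X$, that position is counted by $j(6-j)\le9$ ordered pairs. Summing over all 30 ordered pairs gives $10b\le30+9b$. This contradicts $b>30$. ∎

## 8. Three files: proof of Theorem 5

Put $h=\max_iH(X_i)=J-D$ and $\rho_i=H(X_i|X_j,X_k)$. The largest pair entropy is $J-\rho$. Since $H(X_j,X_k|X_i)\ge\rho_j+\rho_k$ and $J\le3h$, we have $2\rho\le D\le2h$.

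**Lower bound.** The bounds $R\ge J-\rho-2M$, $R\ge s-D/2$ and $R\ge s/3$ are in [1, Theorem 12].

For the remaining bound, label the files so that $H(X_1,X_2)=J-\rho$. Each of the triples $(Z_1,W_{13},W_{23})$ and $(Z_2,W_{31},W_{32})$ determines $(X_1,X_2)$. Together they also determine $X_3$. Submodularity gives
$$2M+4R\ge J+(J-\rho),$$
which is $R\ge s/2-\rho/4$.

**Achievable points.** The points $p_0=(0,J-\rho)$ and $p_4=(J,0)$ are immediate. We construct three more.

*The point $p_1=(D/2,\ h)$.* Use two equal segments. Receiver $k$ stores a hash of length $D/2$ of the whole library on segment $k$. On that segment, send the file $X_j$ requested by the other receiver, and a further $(h-H(X_j))/2$ of the hash. Receiver $k$ then has $(J-H(X_j))/2$ of the hash, so it decodes all three files there. The total rate is $h$.

*The point $p_2=(h+\tau/2,\ 2D/3-\tau/2)$.* Here $\tau_i=\min\{\rho_i,D\}$ and $\tau=(\tau_1+\tau_2+\tau_3)/3$, so $\rho\le\tau\le D$.

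Use six equal segments, indexed by ordered pairs $(j,k)$ with $j\ne k$, and let $i$ be the third index. In the following list, lengths are per position of the segment. On segment $(j,k)$, receiver 1 stores:

* the file $X_j$;
* all but $D-\tau_i$ of a hash of $X_k$ of length $H(X_k|X_j)$;
* all but $\tau_i/2$ of a hash of $X_i$ of length $\rho_i$.

The second item is possible because
$$H(X_k|X_j)=J-H(X_j)-\rho_i\ge(D-\rho_i)^+=D-\tau_i .$$
Receiver 2 does the same with $j$ and $k$ exchanged. It uses the same hash of $X_i$ but omits a disjoint portion. Thus every hash bit that one receiver omits is known to the other.

On this segment each receiver stores $h+\tau_i/2$ per position, so $M=h+\tau/2$. To decode $X_j$, $X_k$ or $X_i$ there, receiver 1 needs $0$, $D-\tau_i$ or $D-\tau_i/2$ of its omitted bits, respectively. To decode file $l$ on all segments, it therefore needs
$$\frac16\Big[\sum_{i\ne l}(D-\tau_i)+2\Big(D-\frac{\tau_l}2\Big)\Big]=\frac{2D}3-\frac\tau2 .$$
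The same holds for receiver 2. Broadcast the XOR of the two needed strings.

*The point $p_3=(J-\rho,\ \rho/3)$.* Use three equal segments. On segment $i$, receiver 1 stores the two files other than $X_i$. It also stores all but $\rho$ bits per position of a hash of $X_i$ with $\rho_i$ bits per position. Receiver 2 does the same with $X_{i+1}$ in place of $X_i$, with indices modulo 3. For any demand, each receiver needs a string of length $\rho/3$ known to the other. Broadcast their XOR.

The point $p_1$ lies on $R=s-D/2$, and $p_3,p_4$ lie on $R=s/3$. This proves the exactness claims.

**The gap.** We bound the excess of three chords over $L_3$.

* On the chord from $p_0$ to $p_1$, write $M=\lambda D/2$. The chord exceeds the first two terms of $L_3$ by $\lambda\rho$ and $(1-\lambda)(D/2-\rho)$. The smaller excess is at most their average with weights $1-\lambda$ and $\lambda$. That average is $\lambda(1-\lambda)D/2\le D/8$.
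* The chord from $p_1$ to $p_2$ exceeds $s-D/2$ by $0$ at $p_1$ and by $D/6$ at $p_2$.
* The chord from $p_2$ to $p_4$ exceeds $s/2-\rho/4$ by $D/6-(\tau-\rho)/4$ at $p_2$ and by $\rho/4\le D/8$ at $p_4$.

Hence $R_2^*\le L_3+D/6$ everywhere.

**Optimality of the constant.** Let $A,B,V$ be independent fair bits. Consider the two libraries
$$\big((A,B),\,(B,V),\,(A,V)\big)\qquad\text{and}\qquad\big((A,V),\,(B,V),\,(A\oplus B,V)\big).$$
In both, each file has entropy 2, and any two or three files have entropy 3. Thus $D=1$. Take $M=2$.

For the first library, Han's inequality gives
$$3R\ge\sum_iH(X_i|Z_1)\ge2H(A,B,V|Z_1)\ge2,$$
so $R_2^*(2)\ge2/3$.

For the second, each receiver stores all of $V$, and stores $(A,B)$ on its own half of the block. Each then needs a string of length $1/2$ known to the other, so $R_2^*(2)\le1/2$.

The optimal rates differ by at least $D/6$, and by the bounds already proved they differ by exactly $D/6$. ∎

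## 9. What remains open

We do not determine the two-file peak rate at intermediate memory for $K\ge4$, the two-receiver average rate in the interval left by Theorem 3, or the full three-file trade-off. For three-file sources with $\tilde\rho$ close to $D/2$, the bound of [1] can be better than Theorem 5, and one should use the better of the two.
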